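# Equilibrium angle between ferromagnets coupled through a mesoscopic metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the statistics of the exchange energy of two ferromagnets separated by a disordered metal, as a function of the angle between the magnetizations and to all orders in the exchange field. In a many-channel network model the energy is a Gaussian random function, and its correlator is obtained in closed form for arbitrary spin-mixing conductances of the two interfaces. If the metal is closed, the Heisenberg form of the coupling fails at low temperature, however weak the exchange is. The probability of a collinear ground state vanishes as $|\ln T|^{-1/2}$, although the magnetizations are rigid and there is no spin-orbit scattering. The mean number of noncollinear equilibria grows as $\gamma|\ln T|$. We calculate $\gamma$, which equals $1/\sqrt8$ for real mixing conductances and is larger otherwise.

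---

The relative orientation of the magnetizations in a ferromagnet/metal/ferromagnet structure controls its resistance. This orientation is fixed by the exchange energy which conduction electrons transmit through the nonmagnetic spacer $^{[1,2]}$. When the spacer thickness $L$ exceeds the mean free path, the average Ruderman-Kittel interaction is exponentially small $^{[3]}$, but its sample-specific part is not $^{[4]}$.

Spivak and Zyuzin $^{[5]}$ calculated the variance of this mesoscopic coupling to lowest order in the exchange field and found it independent of size for a square or cubic spacer. In that order, and without spin-orbit scattering, the energy is proportional to $\cos\theta$, where $\theta$ is the angle between the magnetizations. The ground state is then parallel or antiparallel. Zyuzin, Spivak, Vagner and Wyder $^{[6]}$ treated the opposite limit of very strong exchange. They obtained the two-angle spectral determinant in that limit and showed that the fluctuations are of the order of the Thouless energy $E_c=D/L^2$, where $D$ is the diffusion coefficient. For extended films they found perpendicular ordering, caused by bending of the magnetization $^{[7]}$. An average coupling due to electron-electron interaction was calculated in Ref. [8].

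These works deal with the mean and the second moment. To our knowledge, the probability that a given sample has a collinear ground state, and the number of its equilibrium states, have not been found beyond the Heisenberg approximation. Both depend on the joint distribution of the energy at all angles.

In this article we derive that distribution at arbitrary coupling, for rigid magnetizations and noninteracting electrons. We use a network model of the spacer with scattering time $\tau$, in the limit of many channels, and set $\hbar=k_B=1$. The correlator is given by Eqs. (9) and (10) below. For a closed spacer and any nonzero coupling at the two interfaces, it has two consequences.

First, let $W(\epsilon)$ be the probability that the minimum of the energy is attained at some $\theta\le\epsilon$. For small $T>0$ and small $\epsilon\ge0$,

$$
c\;\le\; W(\epsilon)\,\sqrt{\ln\frac{1}{\epsilon^2+T\tau}}\;\le\;C. \tag{1}
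$$

The same holds near $\theta=\pi$. Here and below $c$ and $C$ are positive constants which may depend on the network and the interfaces, but not on the temperature or the angles. At $\epsilon=0$, Eq. (1) says that almost all samples are canted as $T\to0$.

Second, the mean number of angles $0<\theta<\pi$ at which the torque vanishes is

$$
\langle N_{eq}\rangle=\gamma\ln\frac1{T\tau}+O\!\left(\sqrt{\ln\frac1{T\tau}}\right),\qquad \gamma\ge\frac1{\sqrt8}, \tag{2}
$$

with $\gamma$ given by Eq. (24). Brackets denote the average over samples.

The physical reason is that a collinear state conserves one component of the electron spin. A small tilt $\theta$ relaxes this component only after a time proportional to $\theta^{-2}$. Each octave of shorter times adds an independent random term of the same variance to the energy cost of the tilt, divided by $\theta^2$. This ratio therefore performs a random walk as $\ln(1/\theta)$ increases, and the parallel state is the ground state only if the walk never becomes negative. We now turn this picture into a derivation.

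Let the spacer be a finite $d$-dimensional rectangular array of chaotic cavities, in the spirit of Ref. [9]. The spacing is $a$, and there are $M\ge1$ layers between the ferromagnets. Each cavity $v$ has $2d$ ports with $N$ orbital channels per port. Its scattering matrix $S_v$ does not depend on spin. The $S_v$ are independent and belong to the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. Successive scatterings are separated by a time $\tau$, so that $L=Ma$ and $D=a^2/2d\tau$.

Facing ports of neighboring cavities are joined. Ports on the side faces end in mirrors (closed geometry) or in reservoirs (open geometry). Ports on the two end faces meet the ferromagnets $i=1,2$, which reflect with the matrices

$$
r_i=r_{i\uparrow}\,\frac{1+\vec\sigma\vec n_i}{2}+r_{i\downarrow}\,\frac{1-\vec\sigma\vec n_i}{2}. \tag{3}
$$

Here $r_{i\uparrow}$ and $r_{i\downarrow}$ are arbitrary nonrandom symmetric unitary $N\times N$ matrices, independent of energy. We take $\vec n_1$ along $z$ and $\vec n_2$ in the $xz$ plane. The interfaces will enter only through

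$$
\lambda_i=\frac1N\,{\rm tr}\;r_{i\uparrow}r_{i\downarrow}^\dagger,\qquad b_i=2M\,\frac{1-\lambda_i}{1+\lambda_i},\qquad {\rm Re}\,\frac1{b_i}\ge0. \tag{4}
$$

The quantity $N(1-\lambda_i)$ is the spin-mixing conductance of a port $^{[10]}$, and $b_i$ measures it against the conductance of the spacer. We keep $\lambda_i\ne1$ fixed as $N\to\infty$.

Let $S=\oplus_vS_v$, let the symmetric matrix $R(\theta)$ contain all the links and reflections, and put $U=RS$. The oscillating part of the density of states is $(\tau/\pi)\,{\rm Re}\sum_{k\ge1} e^{ik\varepsilon\tau}\,{\rm Tr}\,U^k$. Up to a constant, the thermodynamic potential is therefore

$$
\Omega(\theta)=\sum_{k\ge1}f_k\,{\rm Re\,Tr}\,U^k(\theta),\qquad f_k=\frac{T}{k\sinh\pi T\tau k}. \tag{5}
$$

The ensembles are invariant under $S\to e^{i\alpha}S$. Hence $\langle\Omega\rangle=0$, and terms with different $k$ are uncorrelated.

Let us first show that $\Omega$ becomes Gaussian as $N\to\infty$. The argument is the standard one for traces of random unitary matrices $^{[11,12]}$. The average of a product of $k$ elements of $S$ and $k$ elements of $S^*$ is a sum over contractions of the indices of $S$ with those of $S^*$. Wick contractions, in which both indices of an element go to the same conjugate element, have weight $(2dN)^{-k}[1+O(1/N)]$. All other contractions have weight $O(N^{-k-1})$. A Wick pair may be transposed only if $\beta=1$. Products with unequal numbers of $S$ and $S^*$ average to zero $^{[11]}$.

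Apply this rule to a product of traces ${\rm Tr}\,U^{k_j}(\theta_j)$ and conjugate traces. The sums over channels break into loops in which $R$ and $R^*$ alternate. There are at most $k$ loops, and each is $O(N)$ because $\|R\|\le1$. Only Wick contractions with exactly $k$ loops survive, and in these every loop contains one $R$ and one $R^*$.

Consequently, if two scattering events are paired, so are their neighbors along the traces. Each trace is thus paired as a whole with a conjugate trace of equal length, which is Wick's theorem for the traces themselves. The pairing has $k$ cyclic shifts, and runs in the same direction (Diffuson) or, for $\beta=1$, in the opposite one (Cooperon). The two give equal contributions because $R=R^T$. As a result,

$$
\big\langle{\rm Tr}\,U^k(\theta)\,[{\rm Tr}\,U^k(\theta')]^*\big\rangle\to\frac2\beta\,k\,{\rm Tr}\,\hat P^k. \tag{6}
$$

The operator $\hat P$ describes one step of a random walk which carries a $2\times2$ spin matrix $X$. Each port is chosen with probability $1/2d$. Links and mirrors leave $X$ unchanged, and reservoirs absorb the walker. Ferromagnet $i$ applies a map $\Lambda_i$, which multiplies $X_{\uparrow\downarrow}$ by $\lambda_i$ and $X_{\downarrow\uparrow}$ by $\lambda_i^*$ and leaves the diagonal elements unchanged. The two spin indices refer to $\vec n_i(\theta)$ and $\vec n_i(\theta')$, respectively. In the basis $1,i\vec\sigma$ the operator $\hat P$ is real.

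To sum over $k$ we use the Poincaré inequality for independent Haar unitary matrices of size proportional to $N$, ${\rm Var}\,f\le (C/N)\langle|\nabla f|^2\rangle$ $^{[13]}$. It also covers $\beta=1$, where $S_v$ is the product of a transposed Haar matrix and the same Haar matrix. Since $|\nabla\,{\rm Tr}\,U^k|^2\le Ck^2N$, and each derivative in $\theta$ adds a factor of order $k$, we have

$$\langle|\partial_\theta^j\,{\rm Tr}\,U^k|^2\rangle\le C_jk^{2j+2}$$

uniformly in $N$. At $T>0$ the $f_k$ decay exponentially, so $\Omega(\theta)$ converges in distribution, with all its derivatives, to a Gaussian function. At $T=0$ the terms with $k>k_0$ have total variance $O(1/k_0)$, so convergence holds for any finite set of angles.

Using $\sinh^{-2}x=4\sum_m me^{-2mx}$, we obtain a determinant formula of the Altshuler-Shklovskii type $^{[14]}$:

$$
\langle\Omega(\theta)\Omega(\theta')\rangle=-\frac{2T}{\pi\beta}\sum_{m\ge1}\nu_m\ln\det\big(1-e^{-\nu_m\tau}\hat P\big),\qquad\nu_m=2\pi Tm. \tag{7}
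$$

The determinant can be calculated exactly. The operator $2d(e^{\nu\tau}-\hat P)$ is the sum of a spin-independent lattice diffusion operator and the terms $V_i=1-\Lambda_i$ on the two end layers. Let $\varepsilon_q\ge0$ be the eigenvalues of its transverse part, and define $\kappa>0$ by

$$2(\cosh\kappa-1)=2d(e^{\nu\tau}-1)+\varepsilon_q .$$

For each $q$, the Green function of the remaining chain with reflecting ends is

$$
G_{11}=G_{MM}=\frac{\cosh\kappa(M-\frac12)}{2\sinh\frac\kappa2\,\sinh\kappa M},\qquad G_{1M}=\frac{\cosh\frac\kappa2}{2\sinh\frac\kappa2\,\sinh\kappa M}.
$$

The Schur complement formula gives

$$
\det[1+G(V_1+V_2)]=\det(1+G_{11}V_1)\,\det(1+G_{11}V_2)\,\det(1-\hat K_1\hat K_2),
$$

where $\hat K_i=G_{1M}V_i(1+G_{11}V_i)^{-1}$. Only the last factor depends on the angles. The eigenvalues of $\hat K_i$ are $0$, $0$, $1/w_i$ and $1/w_i^*$, with

$$
w_i=\cosh\kappa M+\frac{2M}{b_i}\tanh\frac\kappa2\,\sinh\kappa M,\qquad{\rm Re}\,w_i>1. \tag{8}
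$$

In its own spin frame, $\hat K_i$ acts in the plane spanned by $\sigma_x,\sigma_y$ as the real $2\times2$ matrix $K_i$ of multiplication by the complex number $1/w_i$. The two frames are related by $X\to e^{-i\theta\sigma_y/2}Xe^{i\theta'\sigma_y/2}$. Projected on this plane, that map and its inverse both equal

$$O={\rm diag}\Big(\cos\frac{\theta+\theta'}2,\ \cos\frac{\theta-\theta'}2\Big).$$

The last factor is therefore $\det(1-K_1OK_2O)$. We expand it using ${\rm tr}\,O^2=1+\cos\theta\cos\theta'$ and $2\det O=\cos\theta+\cos\theta'$, and find

$$
\langle\Omega(\theta)\Omega(\theta')\rangle={\rm const}-{\sum}'\ln\frac{\Delta}{|w_1w_2|^2},\qquad {\sum}'\equiv\frac{2T}{\pi\beta}\sum_{m\ge1}\nu_m\sum_q, \tag{9}
$$

$$
\Delta=\Big|w_1w_2-\frac{\cos\theta+\cos\theta'}{2}\Big|^2-{\rm Re}\,w_1\,{\rm Re}\,w_2\,(1-\cos\theta)(1-\cos\theta'). \tag{10}
$$

Since $\|O\|\le1$, we have $\Delta\ge(|w_1w_2|-1)^2$. At $T=0$ the frequency sum becomes $(\pi^2\beta)^{-1}\int\nu\,d\nu$. For identical interfaces and $\theta=\theta'$, the determinant has the same form as the denominator found in Ref. [8].

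Let us consider the limiting cases for a diffusive spacer, $M\gg1$. Here $w_i=\cosh x+(x/b_i)\sinh x$, with $x=L(\nu/D+q^2)^{1/2}$.

A weak exchange field only makes the spin precess, so that $b_i$ is imaginary and small. If $x$ is bounded away from zero, as in the open geometry, Eq. (9) gives $\Omega={\rm const}+\bar I\cos\theta$ to leading order, with

$$
\langle\bar I^2\rangle=|b_1b_2|^2\,{\sum}'\,\frac{\cosh^2x+1/2}{(x\sinh x)^4}. \tag{11}
$$

For a square or a cube at $T=0$ the sum is proportional to $L^{-4}$, while $b_i\propto L$. This is the size-independent variance of Ref. [5].

For $b_i\to\infty$ we have

$$4\Delta=[\cosh2x-\cos(\theta-\theta')]\,[\cosh2x-\cos(\theta+\theta')],$$

which agrees with the thin-ferromagnet limit of Ref. [6]. Then $\Omega={\rm const}+\sum_nA_n\cos n\theta$ with independent Gaussian $A_n$. For a wire ($d=1$) at $T=0$,

$$
\langle A_n^2\rangle=\frac4n{\sum}'e^{-2nx}=\frac{3E_c^2}{\pi^2\beta\,n^5}. \tag{12}
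$$

The power $n^{-5}$ is familiar from the flux harmonics of the energy of a diffusive ring $^{[15]}$.

No interfaces give larger fluctuations of $\Omega(0)-\Omega(\pi)$ than this limit does. Indeed, $|w_i|\ge\cosh x$, and so

$$
\langle[\Omega(0)-\Omega(\pi)]^2\rangle=-2{\sum}'\ln\Big|\Big(1-\frac1{w_1w_2}\Big)\Big(1-\frac1{w_1w_2^*}\Big)\Big|\le-8{\sum}'\ln\tanh x, \tag{13}
$$

with equality at $b_i=\infty$. For a wire at $T=0$ the right side is $93\zeta(5)E_c^2/8\pi^2\beta$.

We turn to the closed geometry, with $M$ and $\lambda_i$ arbitrary and fixed. From now on $\tau=1$ and $T>0$ is small. Put

$$u=1-\cos\theta,\qquad z=w_1w_2-1,\qquad p={\rm Re}\,w_1\,{\rm Re}\,w_2>1 .$$

Equation (10) becomes

$$
\Delta(u,u')=|z|^2+(u+u')\,{\rm Re}\,z-(p-1)uu'+\tfrac14(u-u')^2. \tag{14}
$$

It is invariant under $u\to2-u$, $u'\to2-u'$, $w_2\to w_2^*$. This symmetry exchanges the parallel and antiparallel states.

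Exactly one transverse mode has $\varepsilon_q=0$. Fix a small $\nu_0$. By the lower bound on $\Delta$, all terms of Eq. (9) except those of this mode with $\nu<\nu_0$ add up to a function whose derivatives in $u,u'$ are bounded uniformly in $T$.

In the remaining terms $w_i=1+t_i\nu+O(\nu^2)$, where $t_i=(1/2+1/b_i)/E_c$. Define

$$
t_+=t_1+t_2,\qquad t_-=t_1+t_2^*,\qquad t={\rm Re}\,t_\pm>0. \tag{15}
$$

Then $z=t_+\nu+O(\nu^2)$ and $p-1=t\nu+O(\nu^2)$. For $u+u'\le2$ we have $u+u'-uu'\ge(u+u')/2$, and therefore

$$
\Delta\ge c\,[\nu(\nu+u+u')+(u-u')^2]. \tag{16}
$$

Let $J(u)=d\Omega/du$, so that the torque is $-J\sin\theta$. Its correlator is

$$\langle J(u)J(u')\rangle={\sum}'h,\qquad h=\frac{p-1/2}{\Delta}+\frac{\partial_u\Delta\,\partial_{u'}\Delta}{\Delta^2}.$$

At $u=u'$ every term is positive, so $\langle J^2\rangle\ge c$.

By Eqs. (14) and (16), the first derivatives of $\Delta$ are $O(\sqrt\Delta)$, and hence $|h|\le C/\nu(\nu+u+u')$. Frequencies $\nu<u+u'$ thus contribute $O(1)$. For $\nu>u+u'$,

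$$
h=\frac{|t_+|^2+2t^2}{2|t_+|^4\nu^2}\Big[1+O\Big(\nu+\frac{u+u'}\nu\Big)\Big],
$$

and the correction again contributes $O(1)$. The symmetry covers the region $u+u'\ge2$. On the whole square we obtain

$$
\langle J(u)J(u')\rangle=v_+\ln\frac1{u+u'+T}+v_-\ln\frac1{4-u-u'+T}+O(1),\qquad v_\pm=\frac{|t_\pm|^2+2t^2}{2\pi^2\beta|t_\pm|^4}. \tag{17}
$$

A similar logarithm is known in the variance of the orbital susceptibility of mesoscopic samples $^{[16]}$.

We also need $J'=dJ/du$ for $u\le1$. Equation (14) gives

$$\Delta(u+y,u+y')=\Delta_0+\Delta_1(y+y')+\tfrac14(y^2+y'^2)-(p-\tfrac12)yy',$$

where

$$\Delta_1=O(\nu),\qquad \Delta_0=t\nu u(2-u)+O(\nu^2),\qquad \Delta_0\ge c\nu(\nu+u).$$

Expanding the logarithm at $y=y'=0$, we find

$$\partial_y\partial_{y'}^2\ln\Delta=O\Big(\frac{\nu}{\Delta_0^2}\Big),\qquad -\partial_y^2\partial_{y'}^2\ln\Delta=\frac3{4\Delta_0^2}+O\Big(\frac{\nu^2}{\Delta_0^3}\Big).$$

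Summing separately over $\nu<u$ and $\nu>u$ gives

$$
\langle JJ'\rangle=O\Big(\frac1{u+T}\Big),\qquad\langle J'^2\rangle=\frac{3\ln_+(u/T)}{4\pi^2\beta t^2u^2(2-u)^2}+O\Big(\frac1{(u+T)^2}\Big), \tag{18}
$$

where $\ln_+=\max(\ln,0)$.

The random walk described above is the quantity

$$
Y=\frac{\Omega(u)-\Omega(0)}{u}=\int_0^1J(\alpha u)\,d\alpha,\quad\text{regarded as a function of}\quad s=v_+\ln\frac{2+T}{u+T}.
$$

We claim that, for some $A\ge1$ independent of $T$,

$$
|\langle Y(s)Y(s')\rangle-\min(s,s')|\le A, \tag{19}
$$

$$
\langle Y(s)Y(s')\rangle\ge1/A, \tag{20}
$$

$$
\langle[Y(s)-Y(s')]^2\rangle\le A|s-s'|. \tag{21}
$$

Equation (19) follows by averaging Eq. (17) over $\alpha$ and $\alpha'$, since the logarithmic singularities are integrable.

To prove Eq. (20), note that

$$\langle YY'\rangle={\sum}'\frac1{uu'}\ln\frac{\Delta(u,0)\Delta(0,u')}{\Delta(u,u')\Delta(0,0)},$$

where $Y'=Y(s')$. By Eq. (14), the numerator under the logarithm exceeds the denominator by

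$$
uu'\Big[(p-\tfrac12)|z|^2+({\rm Re}\,z+\tfrac u4)({\rm Re}\,z+\tfrac{u'}4)\Big].
$$

The bracket is clearly positive if ${\rm Re}\,z\ge0$. If ${\rm Re}\,z<0$, then ${\rm Im}\,w_1\,{\rm Im}\,w_2=p-1-{\rm Re}\,z>|{\rm Re}\,z|$. It follows that $({\rm Im}\,z)^2\ge4p\,{\rm Im}\,w_1\,{\rm Im}\,w_2>4|{\rm Re}\,z|$. The first term in the bracket then exceeds $2|{\rm Re}\,z|$, while the second is at least $-|{\rm Re}\,z|$. All terms of the sum are thus positive, and those with $1\le\nu\le2$ already give Eq. (20).

For Eq. (21) we use $dY/du=(J-Y)/u$. In $\langle(J-Y)^2\rangle$ the logarithms proportional to $v_+$ cancel. For $u\ge T$ this gives

$$\langle(dY/ds)^2\rangle\le C\ln\frac{4}{2-u}.$$

For $u<T$ the same bound follows from Eq. (18) and $dY/du=\int_0^1\alpha J'(\alpha u)\,d\alpha$. The singularity at $u=2$ is integrable, so the Cauchy-Schwarz inequality gives Eq. (21) for $|s-s'|\le1$. For larger separations it follows from Eq. (19).

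Equations (19)–(21) imply that, for $s_0\ge1$,

$$
\Pr\{Y(s)\ge0\ \text{for all}\ 0\le s\le s_0\}\ge \frac c{\sqrt{s_0}},\qquad\Pr\{Y(k^2)\ge-1\ \text{for all integers}\ 1\le k\le\sqrt{s_0}\}\le \frac C{\sqrt{s_0}}. \tag{22}
$$

The proof uses two known facts:

- *Slepian's inequality* $^{[17]}$. Of two centered Gaussian processes with equal variances, the one whose covariance is everywhere larger is at least as likely to stay above a given boundary.
- *Uchiyama's theorem* $^{[18]}$. Let $\phi$ be smooth and concave, with $\phi(0)<0$ and $\int_1^\infty|\phi(s)|s^{-3/2}ds<\infty$. Then a Brownian motion $B$ stays above $\phi$ up to time $s_0\ge1$ with probability at least $c/\sqrt{s_0}$.

For the first bound in Eq. (22), put $\bar s=\max(s-2A,0)$ and compare $Y$ with

$$\tilde Y(s)=B(\bar s)+g(s)\eta(s).$$

Here $\eta$ is an independent stationary Gaussian process with covariance $\max(1-A^2|s-s'|,0)$. We choose $g^2=\langle Y^2\rangle-\bar s$, which lies between $1/A$ and $3A$, so that the variances agree.

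For $|s-s'|\ge A^{-2}$ the covariance of $\tilde Y$ is $\min(\bar s,\bar s')$. It does not exceed that of $Y$, by Eqs. (19) and (20). For smaller separations $\langle[\tilde Y(s)-\tilde Y(s')]^2\rangle\ge2A|s-s'|$, and Eq. (21) gives the same ordering. It therefore suffices to bound the probability that $\tilde Y\ge0$.

Take $\phi(s)=(1+s)^{1/4}-2$, and require both $B(\bar s)\ge\phi(\bar s)$ and $g\eta\ge-\phi(\bar s)$. These events are independent, and the first has probability at least $c/\sqrt{s_0}$. By Slepian's inequality, the probability of the second is at least the product of the corresponding probabilities on consecutive unit intervals. Each factor is positive, and they approach unity as $1-O(e^{-c\sqrt s})$. The product is thus bounded below independently of $s_0$, which proves the first bound.

For the second bound we need only Eq. (19). For $k\ge k_0$, with $k_0$ large, define

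$$
\varphi_k=(k^2-A)\prod_{j\ge k}\Big(\frac{j^2+A}{j^2-A}\Big)^2.
$$

Then $\varphi_k/k^2\to1$ and $0<\varphi_{k+1}-\varphi_k\le Ck$. For $j<k$, the correlation coefficient of $Y(j^2)$ and $Y(k^2)$ is at most

$$\frac{j^2+A}{\sqrt{(j^2-A)(k^2-A)}}\le\sqrt{\varphi_j/\varphi_k}.$$

The right side is the correlation coefficient of $B(\varphi_j)$ and $B(\varphi_k)$. By Slepian's inequality, the required probability is at most the probability $Q_n$ that $\xi_k=B(\varphi_k)+2$ is nonnegative for all $k_0\le k\le n$, where $n=\lfloor\sqrt{s_0}\rfloor$.

We estimate $Q_n$ by a stopping argument of the kind used in Ref. [19]. Stop $\xi$ at its first negative value; this does not change its mean. A Gaussian step of variance $O(k)$ overshoots zero by $O(\sqrt k)$ on average. Hence

$$\langle\xi_n\,1_{\rm survival}\rangle\le C+C\sum_{k_0<k\le n}\sqrt k\,(Q_{k-1}-Q_k).$$

Both $\max(\xi_n,0)$ and the indicator of survival are increasing functions of the independent steps, so they are positively correlated $^{[20]}$. The left side is therefore at least $cnQ_n$. Summation by parts gives

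$$nQ_n\le C+C\sum_{k<n}k^{-3/2}(kQ_k).$$

Iteration yields $nQ_n\le C\prod_k(1+Ck^{-3/2})<\infty$, which completes the proof of Eq. (22).

We can now derive Eq. (1). Let $u_\epsilon=1-\cos\epsilon$. If $Y\ge0$ for all $u\ge u_\epsilon$, the minimum of $\Omega$ is attained in $[0,u_\epsilon]$. The first bound in Eq. (22), with $s_0=s(u_\epsilon)$, gives the lower bound in Eq. (1).

For the upper bound we may assume $u_\epsilon\ge T$, because $W$ increases with $\epsilon$. If the minimum lies in $[0,u_\epsilon]$, then for every $u$

$$uY\ge-\int_0^{u_\epsilon}|J|\,du'.$$

By Eq. (17), the mean of the integral is $O(u_\epsilon|\ln u_\epsilon|^{1/2})$. It exceeds $\sqrt{u_\epsilon}$ only with probability $O(u_\epsilon^{1/4})$. Otherwise $Y\ge-1$ for all $u\ge\sqrt{u_\epsilon}$, and the second bound in Eq. (22) applies with $s_0=s(u_\epsilon)/2+O(1)$. This proves Eq. (1). The statement near $\theta=\pi$ follows by symmetry.

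The collinear ground state also disappears if we set $T=0$ before taking $N\to\infty$. Equation (19) remains valid at $T=0$, and for fixed $n$ the second bound in Eq. (22) involves only finitely many angles. The upper limit, as $N\to\infty$, of the probability of a collinear ground state is therefore at most $C/n$ for every $n$. Hence this probability tends to zero.

To obtain Eq. (2) we count the zeros of the smooth Gaussian function $J$ by the Rice formula $^{[21]}$:

$$
\langle N_{eq}\rangle=\frac1\pi\int_0^2du\,\Big[\frac{\langle J'^2\rangle}{\langle J^2\rangle}-\frac{\langle JJ'\rangle^2}{\langle J^2\rangle^2}\Big]^{1/2}. \tag{23}
$$

By Eq. (18), the interval $u<T$ contributes $O(1)$. For $T<u<1$ put $y=\ln(1/u)$ and $\ell=\ln(1/T)$. Equations (17) and (18) give

$$\langle J^2\rangle=v_+y+O(1),\qquad u\langle JJ'\rangle=O(1),\qquad u^2\langle J'^2\rangle=\frac{3(\ell-y)[1+O(u)]}{16\pi^2\beta t^2}+O(1).$$

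The interval $y<1$ contributes $O(\sqrt\ell)$. For $y>1$, keeping only the leading terms changes the integrand in $y$ by

$$O\big(\sqrt\ell\,y^{-3/2}+y^{-1}+y^{-1/2}(1+\ell-y)^{-1/2}\big),$$

whose integral is also $O(\sqrt\ell)$. The remaining integral is $\int_0^\ell[(\ell-y)/y]^{1/2}dy=\pi\ell/2$. The half $u>1$ gives the same result with $t_-$ in place of $t_+$. We arrive at Eq. (2), with

$$
\gamma=\sum_\pm\rho_\pm\sqrt{\frac{3}{32(\rho_\pm+2)}},\qquad\rho_\pm=\frac{|t_\pm|^2}{t^2}=1+\left[\frac{{\rm Im}(b_1^{-1}\pm b_2^{-1})}{1+{\rm Re}(b_1^{-1}+b_2^{-1})}\right]^2. \tag{24}
$$

Each term increases with $\rho_\pm\ge1$, so $\gamma\ge1/\sqrt8$. Equality holds for real mixing conductances, whatever their magnitude, the size of the spacer and the value of $\beta$. The same value is approached in any thick spacer with fixed interfaces, where $b_i\to\infty$. Maxima and minima of the energy alternate, so about half of these equilibria are locally stable.

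The limits of these results should be stated. Equations (1) and (2) take $N\to\infty$ first, which corresponds to temperatures well above the level spacing. We have not determined the rate at which the collinear probability vanishes with $N$ at $T=0$. In the open geometry there is no mode with $\varepsilon_q=0$, the logarithms are absent, and the Heisenberg form of Ref. [5] remains valid at weak coupling. We have omitted spin-orbit scattering, magnetic anisotropy, dipolar forces, and the time electrons spend inside the ferromagnets. We have also omitted the interaction term of Ref. [8], which adds a nonrandom part to $Y$ and may change Eq. (1).

In conclusion, the mesoscopic exchange energy is a Gaussian random function of the angle, specified at any coupling by Eqs. (9) and (10). In a closed spacer at low temperature this function is not of the Heisenberg form, even for weak exchange. Orbital disorder alone then cants the magnetizations in almost every sample, and the mean number of locally stable orientations grows logarithmically on cooling.
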